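\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\init}{\mathrm{in}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Invasion and Recurrence]{On the Failure of Nonlinear Inviscid Damping for Long Tori: Invasion and Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Euler equations near the bilipschitz shear flow $U(y)=y+c\sin y$ on $\T_L\times\R$. Deng and Zillinger showed in a linear model that damping fails for large $cL$, and asked whether the nonlinear flow might still be asymptotically stable. We show that it is not. If one exponential moment of a localized perturbation, small or large, is nonzero, then the vertical velocity reaches a fixed size at arbitrarily late times, at heights growing linearly in time. Thus an open and dense set of perturbations never relaxes to any shear flow. The same holds for every bilipschitz profile whose longest wave is unstable at infinity. For symmetric mixing layers in a finite channel we prove that, at every linearly unstable period, damping fails with a fixed amplitude on an open set of data accumulating at the shear flow in $C^\infty$.
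\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long-time behavior of the 2D Euler equations near a monotone shear flow $(U(y),0)$ on $\T_L\times I$, where $\T_L=\R/L\Z$ and $I=\R$ or $I=(-h,h)$. Writing $u=(U,0)+v$ and $\omega=\p_yu_1-\p_xu_2=U'+w$, the equations read
\begin{align}\label{eq:euler}
\p_tw+U\p_xw+U''u_2=-\dv(vw).
\end{align}
Inviscid damping is the convergence of $u$ to some shear flow as $t\to\infty$. In particular, it requires that $u_2\to0$. It is known for small Gevrey perturbations of Couette flow \cite{BM} and, in a finite channel, of spectrally stable monotone flows with suitable support properties \cite{IJ,MZ}.

Deng and Zillinger \cite{DZ} showed that monotonicity alone is not enough. In a linear model for
\begin{align*}
U(y)=y+c\sin y,\qquad y\in\R,
\end{align*}
they found stability for small $cL$ and an exponentially growing chain of resonances for large $cL$. They closed by asking what this implies for the nonlinear problem: the initial profile could be the ``wrong guess'' for the final state, and the solution might be asymptotically stable all the same.

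Nonlinear instability theorems \cite{Gr,BGS,Lin04} do not decide this. They follow a well-chosen perturbation of size $\epsilon$ for a time of order $\log(1/\epsilon)$ and give no information afterwards. The echo instability of \cite{DM} also takes place on finite time intervals. The known obstructions to damping are of a different kind. Steady and travelling waves \cite{LZ,LL,CL} are special solutions. Dolce and Drivas \cite{DD} use conservation laws to find open sets of data which cannot converge to a shear flow, but their perturbations contain concentrated vortices and are large in $L^p$ for $p>1$. Guo and Luo \cite{GL} obtain non-damping for small perturbations of one sign in the whole plane, where there is no periodicity in $x$.

We answer the question of \cite{DZ} for the full equations and for typical data. Throughout, $k=2\pi/L$, and we call $w_\init$ \emph{localized} if $e^{k'|y|}w_\init\in L^\infty$ for some $k'>k$.

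\begin{thm}\label{thm:summary}
\emph{(i)} Let $U(y)=y+c\sin y$ and $I=\R$. Suppose that $0<c\le\frac12$ and $cL\ge6\pi$, or that $0<c\le\frac1{10}$ and $cL\ge2\pi$. There is $\sigma>0$ such that for every $s\in(0,\sigma)$ and $B>0$ there is $\delta>0$ with the following property. If $w_\init$ is localized, $|w_\init|\le B$ and
\begin{align}\label{eq:moment}
\int w_\init(x,y)\,e^{ky-ikx}\,dx\,dy\neq0,
\end{align}
then the solution of \eqref{eq:euler} satisfies
\begin{align}\label{eq:invasion}
\limsup_{t\to\infty}\ \sup_{x\in\T_L,\ y\ge st}|u_2(t,x,y)|\ge\delta .
\end{align}

\emph{(ii)} Let $I=(-h,h)$ and let $U$ be smooth and odd, with $U'>0$ and $U''/U<0$ on $[-h,h]$. Suppose that $-\p_y^2+k^2+U''/U$ has a negative Dirichlet eigenvalue. Then there are $\delta>0$ and an $L^2$-open set of bounded vorticities, containing functions arbitrarily close to $U'$ in $C^\infty$, whose solutions satisfy
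\begin{align*}
\inf_{t}\|u_2(t)\|_{L^2}>0,\qquad \limsup_{t\to\infty}\|u_2(t)\|_{L^2}\ge\delta .
\end{align*}
\end{thm}

Condition \eqref{eq:moment} only excludes a closed subspace of real codimension two. Hence damping fails on an open and dense set of, say, smooth or Gevrey data supported in a given strip, and $\delta$ does not shrink with the data. Some condition is needed, since perturbations depending only on $y$ are steady. Part (i) covers the range $c<\frac1{10}$, $\pi cL>20$ of \cite{DZ}. It also shows that the smallness condition on $cL$ is necessary in the nonlinear problem, since the profile may be within $O(1/L)$ of Couette flow in every $C^n$ norm. To our knowledge it is the first result in which inviscid damping fails for an open and dense set of perturbations of a monotone shear flow.

Part (i) is a case of Theorem \ref{thm:invasion}, which needs neither periodicity nor symmetry of the profile. The mechanism is as follows. There are unstable modes at arbitrarily large heights, and through the Biot--Savart law each of them is excited by the initial data in proportion to the moment \eqref{eq:moment}. The later nonlinear evolution forces them with comparable strength. However, distant layers travel fast, so this forcing averages out and cannot cancel the initial excitation. In reaction-diffusion equations such behavior is called the hair-trigger effect \cite{AW}, and is proved by comparison principles, which are not available here. The use of an exponential tail is reminiscent of the unique continuation argument of \cite{HMPZ}.

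Part (ii) shows that an infinite supply of unstable layers is not needed to prevent damping. It applies to $\tanh y$ and to $y+c\tanh y$, $c>0$, when $h$ is large, and it covers all periods at which these flows are linearly unstable \cite{Lin03}.

The paper is structured as follows.
\begin{itemize}
\item Section \ref{sec:linear} collects a priori bounds, constructs unstable modes, and proves a weighted estimate for solutions which do not grow exponentially. This estimate needs no spectral assumption.
\item Section \ref{sec:invasion} shows that a disturbance cannot outrun the region where $u_2$ is large, and deduces the invasion theorem.
\item Section \ref{sec:channel} treats the finite channel by means of rearrangements and a monotone quantity.
\end{itemize}

\section{Global Well-posedness and Linear Estimates}\label{sec:linear}

We assume throughout that $U$ is smooth, that $\inf U'>0$ and that $U',U'',U'''$ are bounded. Integrals $\av{f}$ and norms $\|f\|_p$ refer to the measure $dx\,dy/L$, and $\|\cdot\|=\|\cdot\|_2$. We write $\bar f$ for the $x$-average, $\hat f_\kappa(y)$, $\kappa\in k\Z$, for the Fourier coefficients, $\nabla^\perp=(-\p_y,\p_x)$, and $G_\kappa=(\kappa^2-\p_y^2)^{-1}$, with Dirichlet conditions if $I$ is bounded.

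If $I=(-h,h)$, then $v=\nabla^\perp\varphi$, where $-\Delta\varphi=w$ and $\varphi=0$ on the walls. If $I=\R$, then
\begin{align*}
v=(\bar v,0)+\nabla^\perp\varphi,\qquad-\Delta\varphi=w-\bar w,\quad\bar\varphi=0,\qquad\bar v(y)=-\int_y^\infty\bar w .
\end{align*}
Both conventions only fix a Galilean frame. We work with the global Yudovich solutions \cite{Yu}, for which $w\in L^\infty_{loc}([0,\infty);L^1\cap L^\infty)$ and $\omega$ is transported by an area preserving flow. They are smooth if the data are.

For $I=\R$ we fix $a=\frac23k$, $a_1=0.95k$ and $W_R(y)=e^{-a_1|y-R|}$, and measure the solution near the height $R$ by
\begin{align*}
m(t,R)=\|W_Rw(t)\|+\|W_R\bar v(t)\|,\qquad b(t,R)=\|W_Ru_2(t)\| .
\end{align*}
Constants $C$, and those implicit in $\lesssim$, may depend on $U,L,B,s$. Constants $C_0$ may also depend on the solution.

\begin{lem}\label{lem:apriori}
Let $I=\R$ and let $w_\init$ be localized with $|w_\init|\le B$. Then
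\begin{gather}
m(t,R)\le m(0,R)+C\int_0^tb(\tau,R)\,d\tau,\label{eq:m}\\
|u_2(t,x,R)|\lesssim\min(1,m(t,R)^{2/3}),\label{eq:u2}\\
\|vw(t)\|_{L^2(|y-R|\le1)}\lesssim m(t,R)^q\quad\text{for all }q\in[1,\tfrac53],\label{eq:flux}\\
m(t,R)\le C_0\min(1+t,\,e^{Ct-a_1R}).\label{eq:rough}
\end{gather}
\end{lem}

\begin{proof}
Since $\omega$ is transported, $|w|\le B+2\|U'\|_\infty$. The field $\nabla^\perp\varphi$ is the convolution of $w$ with a kernel bounded by $Ce^{-k|y|}(1+|(x,y)|^{-1})$. Multiplied by $e^{a_1|y|}$, this kernel lies in $L^1\cap L^{3/2}$. Hence $|\nabla\varphi|\lesssim1$, $b\lesssim\min(1,m)$ and
\[
|\nabla\varphi(t,x,R)|\lesssim\|W_Rw\|_3\lesssim m(t,R)^{2/3},
\]
which gives \eqref{eq:u2}. Also $|\bar v(t,R)|\lesssim m(t,R)$, because $\p_y\bar v=\bar w$. As $m(t,R')\le e^{a_1|R-R'|}m(t,R)$, the norm in \eqref{eq:flux} is bounded by a multiple of
\[
\big(\min(1,m^{2/3})+m\big)\min(1,m)\lesssim\min(m,m^{5/3}).
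\]
Next, \eqref{eq:euler} implies $\p_tw^2+u\cdot\nabla w^2=-2U''u_2w$ and $\p_t\bar v=-\overline{u_2w}$. Testing with $W_R^2$ and $W_R^2\bar v$, and using $|W_R'|\le a_1W_R$ and $|w|\lesssim1$, we obtain \eqref{eq:m}. Finally, $m(0,R)\le C_0\min(1,e^{-a_1R})$, so \eqref{eq:rough} follows from \eqref{eq:m} and Gronwall's lemma.
\end{proof}

By \eqref{eq:u2} and \eqref{eq:rough}, the supremum in \eqref{eq:invasion} tends to zero if $s$ is large. So the linear growth of the height in \eqref{eq:invasion} has the right order.

Growing modes are given by solutions $\chi\in H^2\cap H_0^1(I)$ of Rayleigh's equation
\begin{align}\label{eq:rayleigh}
(\kappa^2-\p_y^2)\chi+\frac{U''}{U-z}\chi=0,\qquad z\notin\R .
\end{align}
Given such a solution with $\kappa\in k\N$, put $g=\chi/(U-z)$ and $\ell(t)=\av{ge^{-i\kappa x}w(t)}$. Since $\int gU''\hat\varphi_\kappa=-\int\chi\hat w_\kappa$ and $Ug-\chi=zg$, equation \eqref{eq:euler} gives
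\begin{align}\label{eq:ell}
\frac{d\ell}{dt}=-i\kappa z\,\ell+\av{wv\cdot\nabla(ge^{-i\kappa x})} .
\end{align}

If $U$ is odd, we set $K=-U''/U$ and $H_\kappa=-\p_y^2+\kappa^2-K$. For $\vartheta\in H^1(I)$ with $\vartheta(0)=0$, integration by parts shows that
\begin{align}\label{eq:hardy}
\int|\vartheta'|^2-K|\vartheta|^2=\int\Big|\vartheta'-\frac{U'}U\vartheta\Big|^2+\Big[\frac{U'}U|\vartheta|^2\Big]_{\p I}\ge0 .
\end{align}
The following criterion is of a classical type, compare \cite{Lin03,LZ}. We include a short proof.

\begin{lem}\label{lem:mode}
Let $U$ be odd, let $\kappa>0$, and suppose that the quadratic form of $H_\kappa$ takes a negative value on $H_0^1(I)$. Then \eqref{eq:rayleigh} has a nonzero solution with $z=i\sigma$, $\sigma>0$, whose real part is even and whose imaginary part is odd.
\end{lem}

\begin{proof}
The functions in $H_0^1(I)$ with this parity form a real Hilbert space with norm $(\int|\chi'|^2+\kappa^2|\chi|^2)^{1/2}$. On it,
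\[
T_\sigma\chi=G_\kappa\Big(\frac{KU}{U-i\sigma}\chi\Big)
\]
is compact, since the multiplier is bounded and vanishes at infinity. The multiplier is continuous in $\sigma\in[0,\infty)$ with values in $L^2$, and tends to zero uniformly as $\sigma\to\infty$. So $T_\sigma$ is norm continuous and tends to zero.

The operator $1-T_0$ is self-adjoint and its form is that of $H_\kappa$. By \eqref{eq:hardy} this form is positive on the hyperplane $\chi(0)=0$, and by assumption it is negative on some even function. Thus $1-T_0$ is invertible and has exactly one negative eigenvalue. Its Leray--Schauder degree is $-1$, while that of $1-T_\sigma$ is $1$ for large $\sigma$. Hence $1-T_\sigma$ has a kernel for some $\sigma>0$.
\end{proof}

We now come to the main linear estimate. If a solution is known not to grow exponentially, its Laplace transform is holomorphic in the right half-plane. The maximum principle then lets us step around the unstable eigenvalues, wherever they are.

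\begin{lem}\label{lem:linear}
Let $I=\R$, $0<\epsilon_1<\epsilon_2$ and $\epsilon=\frac12(\epsilon_1+\epsilon_2)$. Suppose that $w$ is bounded and solves
\[
\p_tw+U\p_xw+U''\p_x\varphi=-\dv f,\qquad-\Delta\varphi=w-\bar w,
\]
and that $\|W_Rf(t)\|$ grows at most polynomially. Then for all $T\ge0$ and $R\in\R$,
\begin{align*}
\int_0^\infty e^{2\epsilon(T-t)}\|W_R\p_x\varphi\|^2dt
&\le Ce^{2\epsilon_2T}\|W_Rw(0)\|^2\\
&\quad+C\sum_{j=1}^2\int_0^\infty e^{2\epsilon_j(T-t)}\|W_Rf\|^2dt,
\end{align*}
where $C$ depends only on $U,L,\epsilon_1,\epsilon_2$.
\end{lem}

\begin{proof}
Fix $\kappa\in k\N$; negative modes follow by conjugation. Write $G=G_\kappa$ and $\|\cdot\|_W=\|W_R\,\cdot\,\|_{L^2(\R)}$. For $\re\lambda>0$ let
\begin{gather*}
\Phi(\lambda)=\int_0^\infty e^{\lambda(T-t)}\hat\varphi_\kappa\,dt,\qquad F(\lambda)=\int_0^\infty e^{\lambda(T-t)}\hat f_\kappa\,dt,\\
J(\lambda)=\frac{e^{\lambda T}\hat w_\kappa(0)}{\lambda+i\kappa U},\qquad V_\lambda=\frac{i\kappa U''}{\lambda+i\kappa U}.
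\end{gather*}
The functions $\Phi,F,J$ are holomorphic with respect to $\|\cdot\|_W$, and
\[
(\kappa^2-\p_y^2+V_\lambda)\Phi=J-\frac{i\kappa F_1+\p_yF_2}{\lambda+i\kappa U}=J+h_0+\p_yh_1,
\]
where $|h_0|\lesssim\kappa|F|$ and $|h_1|\lesssim|F|$ for $\re\lambda\ge\epsilon_1$. The kernel of $G$ is $e^{-\kappa|y-y'|}/2\kappa$, and $a_1<k$. So $G$ and $G\p_y$ have norms $O(\kappa^{-2})$ and $O(\kappa^{-1})$, with or without the weight. As $\|e^{\pm\kappa y}\|_W=\infty$, we conclude that
\begin{align}\label{eq:LS}
(1+GV_\lambda)\Phi=\Psi,\qquad\kappa\|\Psi\|_W\lesssim\|J\|_W+\|F\|_W .
\end{align}
Let $\rho=\frac14(\epsilon_2-\epsilon_1)$. We claim that every $\lambda_0$ with $\re\lambda_0=\epsilon$ is the center of a circle of radius at most $\rho$ on which
\begin{align}\label{eq:circle}
\|\Phi\|_W\lesssim\|\Psi\|_W,
\end{align}
uniformly in $\lambda_0,\kappa,R$. For large $\kappa$ this follows from a Neumann series, since $|V_\lambda|\lesssim\kappa$. It remains to treat one fixed $\kappa$. Define $y_\lambda$ by $\kappa U(y_\lambda)=-\im\lambda$, so that $|V_\lambda(y)|\lesssim(1+|y-y_\lambda|)^{-1}$.

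We first show that the circles can be chosen such that $(1+GV_\lambda)^{-1}$ is uniformly bounded on them as an operator on $L^2(\R)$. Suppose that this fails along a sequence of centers $\lambda_j$. After a translation, $V_{\lambda_j+\mu}$ becomes
\[
\frac{i\kappa U_j''}{\epsilon+\mu+i\kappa U_j},\qquad U_j=U(\cdot+y_{\lambda_j})-U(y_{\lambda_j}).
\]
A subsequence of $U_j$ converges in $C^2_{loc}$. By the uniform decay, the potentials converge uniformly in $y\in\R$ and $|\mu|\le\rho$ to some $V^\infty_\mu$. The operators $GV^\infty_\mu$ are compact, holomorphic in $\re\mu>-\epsilon$, and small for large real $\mu$. By the analytic Fredholm theorem, $1+GV_\mu^\infty$ is invertible on some circle $|\mu|=r\le\rho$. The inverses for large $j$ are then uniformly bounded on this circle, a contradiction.

To insert the weight, split $V_\lambda=V_1+V_2$, where $V_2$ is the restriction to $S=\{|y-y_\lambda|\le D\}$. Fix $D$ so large that $GV_1$ has norm at most $\frac12$, with and without the weight. Then $\Phi_1=(1+GV_1)^{-1}\Psi$ satisfies $\|\Phi_1\|_W\le2\|\Psi\|_W$, and
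\[
\Phi-\Phi_1=-(1+GV_1)^{-1}GV_2\Phi\in L^2,\qquad(1+GV_\lambda)(\Phi-\Phi_1)=-GV_2\Phi_1 .
\]
On our circles the second identity gives $\|\Phi\|_{L^2(S)}\lesssim\|\Phi_1\|_{L^2(S)}$. Since $W_R$ is comparable to a constant on $S$, we get $\|V_2\Phi\|_W\lesssim\|\Phi_1\|_W$. The first identity then yields \eqref{eq:circle}.

The squared norms of $\Phi,F,J$ are subharmonic. By the maximum principle, \eqref{eq:LS}, \eqref{eq:circle} and the mean value inequality,
\[
\kappa^2\|\Phi(\lambda_0)\|_W^2\lesssim\int_{|\lambda-\lambda_0|\le2\rho}\big(\|J(\lambda)\|_W^2+\|F(\lambda)\|_W^2\big)\,d\re\lambda\,d\im\lambda .
\]
We integrate in $\im\lambda_0$, which produces an integral over the strip $\epsilon_1\le\re\lambda\le\epsilon_2$. On each vertical line we use Plancherel's theorem and $\int|\lambda+i\kappa U|^{-2}d\im\lambda=\pi/\re\lambda$. Summing in $\kappa$ completes the proof.
\end{proof}

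\section{Instability at Infinity and Invasion}\label{sec:invasion}

In this section $I=\R$.

\begin{defi}
The profile $U$ is \emph{unstable at infinity with speed} $\sigma>0$ if \eqref{eq:rayleigh} with $\kappa=k$ has nonzero solutions $(\chi_n,z_n)$ with $\re z_n\to+\infty$ and $\im z_n\to\sigma$.
\end{defi}

If $U'$ is periodic, translation turns a single unstable eigenvalue at wave number $k$ into such a sequence. For $U=y+c\sin y$ the frequencies $k\re z_n$ are spaced by $2\pi k$, which matches the spacing $1/k$ of the resonant times in \cite{DZ}.

\begin{thm}[Invasion]\label{thm:invasion}
Let $U$ be unstable at infinity with speed $\sigma$, and let $0<s<\sigma$ and $B>0$. There is $\delta=\delta(U,L,s,B)>0$ such that \eqref{eq:invasion} holds for every localized $w_\init$ with $|w_\init|\le B$ which satisfies \eqref{eq:moment}.
\end{thm}

Since $w$ is bounded, $u_2$ is uniformly H\"older continuous. So $\|u_2(t)\|_{L^2}$ does not tend to zero either.

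The proof has two parts. We first show that if $u_2$ stays small ahead of a line $y=R_0+st$, then the whole perturbation decays exponentially ahead of it. We assume no smallness of the vorticity or of the change in the mean flow, and nothing about the region behind the line.

\begin{prop}\label{prop:barrier}
Given $s,B>0$ there is $\delta>0$ with the following property. Let $w_\init$ be localized with $|w_\init|\le B$, and suppose that for some $R_0$ we have $|u_2|\le\delta$ whenever $t\ge0$ and $y\ge R_0+st$. Then
\[
m(t,R)\le C_0M(t,R),\qquad M(t,R):=e^{a(st-R)},
\]
for all $t\ge0$ and $R\in\R$.
\end{prop}

\begin{proof}
For $\nu>0$ let $M_\nu=M+\nu e^{ast}$. By \eqref{eq:rough}, $\Theta_\nu=\sup_{t,R}m/M_\nu$ is finite. Put $Z=\Theta_\nu M_\nu$, so that
\[
m\le Z,\qquad Z(t,R')\le e^{as(t-T)+a|R-R'|}Z(T,R).
\]
All constants below are independent of $\nu$. Let $\delta\le1$ and $\beta(T,R)=\int_{(T-1)_+}^Tb(t,R)\,dt$. We claim that
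\begin{align}\label{eq:gain}
\beta(T,R)\le C\delta^{1/11}Z(T,R)+C_0M(T,R).
\end{align}

The hypothesis and $|u_2|\lesssim1$ give $b(t,R)\lesssim\delta+e^{-a_1(R-R_0-st)_+}$, and therefore
\begin{align}\label{eq:first}
\beta(T,R)\le C\delta+C_0M(T,R).
\end{align}
This proves \eqref{eq:gain} if $Z(T,R)\ge1$ or $M(T,R)\ge1$. So suppose that both are less than $1$. In particular $R\ge sT\ge0$.

For $1\le q\le1.4$ we have $qa<a_1$. Summing \eqref{eq:flux} over unit strips thus gives
\[
\|W_Rvw(t)\|\lesssim Z(t,R)^q=e^{qas(t-T)}Z(T,R)^q .
\]
We apply Lemma \ref{lem:linear} with $f=vw$, $\epsilon_1=1.2\,as$ and $\epsilon_2=1.3\,as$. The growth hypothesis holds by \eqref{eq:flux} and \eqref{eq:rough}. We use $q=1.4$ for $t\le T$ and $q=1.1$ for $t\ge T$. Then both time integrals converge, and they are bounded by $CZ(T,R)^{2.2}$. The initial data contribute
\[
e^{\epsilon_2T}\|W_Rw_\init\|\le C_0e^{1.3asT-a_1R}\le C_0M(T,R)^{1.3}\le C_0M(T,R).
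\]
By the Cauchy--Schwarz inequality it follows that
\[
\beta(T,R)\le CZ(T,R)^{1.1}+C_0M(T,R).
\]
Together with \eqref{eq:first} and $\min(\delta,Z^{1.1})\le\delta^{1/11}Z$, this proves \eqref{eq:gain}.

We have $m(0,R)\le C_0e^{-aR}$, and both $Z$ and $M$ are multiples of $e^{ast}$. Hence \eqref{eq:m} and \eqref{eq:gain} yield
\[
m(T,R)\le m(0,R)+C\sum_{0\le j<T}\beta(T-j,R)\le C\delta^{1/11}Z(T,R)+C_0M(T,R).
\]
Dividing by $M_\nu$ gives $\Theta_\nu\le C\delta^{1/11}\Theta_\nu+C_0$. We fix $\delta$ with $C\delta^{1/11}\le\frac12$. Then $\Theta_\nu\le2C_0$, and we let $\nu\to0$.
\end{proof}

The second part uses that, near the origin, all distant unstable modes look alike.

\begin{lem}\label{lem:tail}
For large $n$ the solutions $\chi_n$ can be normalized such that $g_n=\chi_n/(U-z_n)$ satisfies
\[
g_n\to e^{ky}\ \text{ in }C^1_{loc}(\R),\qquad|g_n(y)|+|g_n'(y)|\le C(1+|y|)^Ce^{ky}\ \text{ on }\R .
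\]
\end{lem}

\begin{proof}
Let $U(y_n)=\re z_n$ and $V_n=U''/(U-z_n)$. Then $y_n\to\infty$ and $|V_n|\lesssim(1+|y-y_n|)^{-1}$. In particular
\begin{align}\label{eq:log}
\Big|\int_0^y|V_n|\Big|\lesssim\log(1+|y|),\qquad\theta_n^2:=k^{-2}\sup_{y\le y_n/2}|V_n|\to0 .
\end{align}
The functions $\alpha_\pm=k\chi_n\pm\chi_n'$ solve
\[
\alpha_\pm'=\pm k\alpha_\pm\pm\frac{V_n}{2k}(\alpha_++\alpha_-).
\]
For $y\le y_n/2$ and $\theta_n\le1$ this gives
\[
(|\alpha_-|^2-\theta_n^2|\alpha_+|^2)'\le-2k(|\alpha_-|^2+\theta_n^2|\alpha_+|^2)+k\theta_n^2(|\alpha_+|+|\alpha_-|)^2\le0 .
\]
Both functions vanish at $-\infty$, so $|\alpha_-|\le\theta_n|\alpha_+|$ for $y\le y_n/2$. In this region $\alpha_+$ therefore has no zeros, and $|\alpha_+'/\alpha_+-k|\le|V_n|/k$.

If we normalize $\alpha_+(0)=2k$, it follows that $\chi_n\to e^{ky}$ in $C^1_{loc}$. By \eqref{eq:log}, also $|\chi_n|+|\chi_n'|\le C(1+|y|)^Ce^{ky}$ for $y\le0$. For $y\ge0$ the same bound follows from \eqref{eq:log} and Gronwall's lemma.

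Finally we multiply $\chi_n$ by $-z_n$. The factor $-z_n/(U-z_n)=1-U/(U-z_n)$ tends to $1$ in $C^1_{loc}$. Both it and its derivative are bounded by $C(1+|y|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invasion}]
Take $\delta$ from Proposition \ref{prop:barrier} and suppose that \eqref{eq:invasion} fails. Then $|u_2|\le\delta$ for $y\ge st$ and all $t$ beyond some $T_0$. By \eqref{eq:u2} and \eqref{eq:rough}, the same holds for $t\le T_0$ and large $y$. So the proposition applies and $m\le C_0M$.

Let $\ell_n=\av{g_ne^{-ikx}w}$ and $N_n=\av{wv\cdot\nabla(g_ne^{-ikx})}$. Fix $0<\eta\le k/9$ with $(k+\eta)s<k\sigma$. We estimate $N_n$ on unit strips by Lemma \ref{lem:tail} and \eqref{eq:flux}. For $y\ge0$ we use $q=(k+\eta)/a\le\frac53$, and for $y<0$ we use $q=1$. This gives, uniformly in $n$,
\begin{align*}
|N_n(t)|&\le C_0\sum_{j\ge0}(1+j)^Ce^{kj}e^{(k+\eta)(st-j)}+C_0\sum_{j<0}(1+|j|)^Ce^{kj}e^{a(st-j)}\\
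&\le C_0e^{(k+\eta)st}.
\end{align*}
By dominated convergence, $N_n(t)\to N(t):=\av{wv\cdot\nabla e^{ky-ikx}}$ for each $t$. Consequently
\begin{align}\label{eq:L1}
e^{-k\im z_nt}N_n(t)\to e^{-k\sigma t}N(t)\quad\text{in }L^1(0,\infty).
\end{align}

For fixed $n$ we have $g_n\in L^1$, since $\chi_n$ and $(U-z_n)^{-1}$ lie in $L^2$. As $w$ is bounded, $\ell_n(t)$ is bounded in time. Integrating \eqref{eq:ell} up to $t=\infty$ therefore gives
\[
\ell_n(0)=-\int_0^\infty e^{ik\re z_nt}\,e^{-k\im z_nt}N_n(t)\,dt .
\]
Since $\re z_n\to\infty$, the right-hand side tends to zero by \eqref{eq:L1} and the Riemann--Lebesgue lemma. By Lemma \ref{lem:tail} and the localization of $w_\init$, the left-hand side tends to $\av{e^{ky-ikx}w_\init}$. This contradicts \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summary} (i)]
For $U=y+c\sin y$, the bound $\sin y/y\ge-\frac14$ gives
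\[
K=\frac{c\sin y}{y}-\frac{c^2\sin^2y}{y(y+c\sin y)}\ge\frac{c\sin y}{y}-\frac{4c^2}{4-c}\,\frac{\sin^2y}{y^2}.
\]
So the form of $H_k$, evaluated at $e^{-k|y|}$, is at most
\[
2k-2c\Big(\arctan\frac1{2k}-\frac{2\pi c}{4-c}\Big).
\]
If $c\le\frac12$ and $k\le c/3$, the bracket is at least $\arctan3-\frac{2\pi}7>\frac13$. If $c\le\frac1{10}$ and $k\le c$, it is at least $\arctan5-\frac{2\pi}{39}>1$. In both cases Lemma \ref{lem:mode} provides a solution $(\chi,i\sigma)$ of \eqref{eq:rayleigh} with $\kappa=k$. Then $\chi(\cdot-2\pi n)$ is a solution with $z_n=2\pi n+i\sigma$, and Theorem \ref{thm:invasion} applies.
\end{proof}

By the symmetry $(x,y)\mapsto(-x,-y)$, this flow is also invaded downwards as soon as $\av{e^{-ky-ikx}w_\init}\ne0$.

\section{The Finite Channel and Recurrence}\label{sec:channel}

Let now $I=(-h,h)$ and let $U$ be as in Theorem \ref{thm:summary} (ii), so that $K>0$. Denote the lowest Dirichlet eigenvalue of $-\p_y^2-K$ by $-k_c^2$, and its positive eigenfunction by $\chi_c$. The assumption is that $k<k_c$. We write
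\[
\omega_0=U',\qquad\psi_0(y)=\int_y^hU,\qquad\psi=\psi_0+\varphi,\qquad E(\omega)=\tfrac12\|\nabla\psi\|^2 .
\]

In a finite channel there are only finitely many unstable modes, and a different argument is needed. We show that a solution with more energy than $\omega_0$ can only be nearly laminar if it is close to $\omega_0$. There the excess energy forces it into the unstable directions, and it has to leave again. The use of rearrangements follows Burton \cite{Bu05} and Lemou, M\'ehats and Rapha\"el \cite{LMR}. The monotone quantity is a Chetaev function, as in the instability theory of \cite{GSS}.

\begin{thm}[Recurrence]\label{thm:recurrence}
There is $\delta=\delta(U,L)>0$ with the following property. Let $\omega_1$ be equimeasurable with $\omega_0$ and suppose that $E(\omega_1)>E(\omega_0)$. Then all bounded data in some $L^2$-neighborhood of $\omega_1$ satisfy $\inf_t\|u_2(t)\|>0$ and $\limsup_{t\to\infty}\|u_2(t)\|\ge\delta$. Such $\omega_1$ exist arbitrarily close to $\omega_0$ in $C^\infty$.
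\end{thm}

\begin{proof}
Let $f^*$ be the nonincreasing function of $|y|$ which is equimeasurable with $f$. We use the standard inequalities \cite{Bu87}
\[
\av{fg}\le\av{f^*g^*},\qquad\|f^*-g^*\|_p\le\|f-g\|_p .
\]
Note that $\omega_0^*=\omega_0$ and $\psi_0^*=\psi_0$. The quantities
\[
e=E(\omega)-E(\omega_0),\qquad\mu=\|\omega^*-\omega_0\|
\]
are conserved. For any $\eta>0$, the data in a small neighborhood of $\omega_1$ satisfy $e>0$ and $\mu\le\eta\min(1,e)$. We assume this, with $\eta$ small depending only on $U$ and $L$. In particular $\|w\|\lesssim1$ and $|\av w|\lesssim\mu$.

\emph{Step 1: An energy inequality.} We have $\omega_0=F(\psi_0)$ with $F'(\psi_0)=K$. Since $K'/U$ is bounded, $F'$ is Lipschitz. We extend $F$ affinely to $\R$, so that $0<K_-\le F'\le K_+$. Let $P'=F$ and define
\[
D(\xi)=\av{P(\psi_0+\xi)-P(\psi_0)-\omega_0\xi},\qquad\xi^\sharp=(\psi_0+\xi)^*-\psi_0 .
\]
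Then
\[
\tfrac12K_-\|\xi\|^2\le D(\xi)\le\tfrac12K_+\|\xi\|^2,\qquad D(\xi)\le\tfrac12\av{K\xi^2}+C\|\xi\|_3^3,
\]
and equimeasurability gives $\av{\omega_0(\xi^\sharp-\xi)}=D(\xi)-D(\xi^\sharp)$. For $\|\xi\|\lesssim1$ we have
\[
\av{(\psi_0+\xi)\omega}\le\av{(\psi_0+\xi^\sharp)\omega^*}\le\av{(\psi_0+\xi^\sharp)\omega_0}+C\mu .
\]
Since $e=\av{\psi_0w}+\frac12\|\nabla\varphi\|^2$, this means that
\begin{align}\label{eq:dual}
e\le\tfrac12\|\nabla\varphi\|^2-\av{\xi w}+D(\xi)-D(\xi^\sharp)+C\mu .
\end{align}
Choosing $\xi=w/K_+$ and using $C\mu\le e$, we obtain
\begin{align}\label{eq:w}
\|w\|\lesssim\|\nabla\varphi\| .
\end{align}

\emph{Step 2: Nearly laminar states are close to $\omega_0$.} We claim that for every $r>0$ there is $\delta>0$ such that $e\ge0$, $\mu\le\delta$ and $\|u_2\|\le\delta$ imply $\|\nabla\varphi\|\le r$.

Consider a sequence with $e_j\ge0$, $\mu_j\to0$ and $\|\p_x\psi_j\|\to0$. Along a subsequence, $\omega_j\rightharpoonup\omega$ in $L^2$ and $\psi_j\to\psi=\psi(y)$ in $H^1$. Moreover $\omega\ge\min\omega_0>0$ and $\av{\psi\omega}\le\av{\psi^*\omega_0}$. Thus $\psi$ is strictly concave, and it takes each value $\tau\in(0,\max\psi)$ at two points $y_-(\tau)<y_+(\tau)$. We have
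\[
\int(\psi')^2=\int\Big(\frac1{|y_-'|}+\frac1{|y_+'|}\Big)d\tau\ge\int\frac{4\,d\tau}{|y_-'|+|y_+'|}=\int({\psi^*}')^2,
\]
with equality only if $\psi=\psi^*$. Therefore
\begin{align*}
E(\omega_0)\le E(\omega)&=\av{\psi\omega}-\tfrac12\int(\psi')^2\le\av{\psi^*\omega_0}-\tfrac12\int({\psi^*}')^2\\
&=E(\omega_0)-\tfrac12\int({\psi^*}'-\psi_0')^2 .
\end{align*}
It follows that $\psi=\psi^*=\psi_0$, which proves the claim.

\emph{Step 3: The unstable modes remove the negative directions.} For each $\kappa\in k\N$ with $\kappa<k_c$, take $\sigma=\sigma_\kappa$ and $\chi=\chi_e+i\chi_o$ from Lemma \ref{lem:mode}. Write $g_\kappa=\chi/(U-i\sigma)=p+iq$ with $p$ and $q=q_\kappa$ real. Equation \eqref{eq:rayleigh} and the definition of $g_\kappa$ read
\[
H_\kappa\chi_e=-\sigma Kq,\quad H_\kappa\chi_o=\sigma Kp,\quad\chi_e=Up+\sigma q,\quad\chi_o=Uq-\sigma p .
\]
By \eqref{eq:hardy}, $H_\kappa$ is positive on odd functions. Also $p\not\equiv0$, since otherwise $\chi_o$ and $q$ would vanish too. Hence
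\[
j_1:=\int KUpq=\frac1\sigma\int\chi_oH_\kappa\chi_o+\sigma\int Kp^2>0 .
\]
With $j_2=\int Kq^2>0$ and $j=\int Kq\chi_e=j_1+\sigma j_2$, we get $\int\chi_eH_\kappa\chi_e=-\sigma j<0$.

Any $\vartheta\in H_0^1(I)$ can be written as $\tau\chi_e+\vartheta_1$ with $\int Kq\vartheta_1=0$. The two summands are orthogonal for the form of $H_\kappa$. By \eqref{eq:hardy} this form is not nonpositive on any two-dimensional space, so it is positive at $\vartheta_1$ unless $\vartheta_1=0$. Thus
\begin{align}\label{eq:coercive}
(H_\kappa\vartheta,\vartheta)+\frac1{j_2}\Big|\int Kq\vartheta\Big|^2=|\tau|^2\frac{jj_1}{j_2}+(H_\kappa\vartheta_1,\vartheta_1)\gtrsim\|\vartheta\|_{H^1}^2,
\end{align}
where positivity implies coercivity by compactness.

\emph{Step 4: The unstable modes control the solution.} Let $\ell_\kappa^\pm=\int(p\pm iq)\hat w_\kappa\,dy$ and
\[
\Lambda^2=\sum_{0<\kappa<k_c}|\ell_\kappa^+|^2+|\ell_\kappa^-|^2 .
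\]
Integrating by parts twice shows that $\Lambda\lesssim\|u_2\|$. We claim that if $\|\nabla\varphi\|\le r$ with $r$ small, then
\begin{align}\label{eq:cone}
e+\|\nabla\varphi\|^{5/2}\lesssim\Lambda^2 .
\end{align}

If $k_c\in k\N$, let $f=A\chi_c(y)\cos(k_cx+\alpha)$, $A\ge0$, be the $L^2$-projection of $\varphi$ onto the neutral modes. Otherwise let $A=0$ and $f=0$. Put $\rho=\varphi-f$. We use \eqref{eq:dual} with
\[
\xi=\varphi-\bar\varphi(0)-\zeta,\qquad\zeta=2\re\sum_{0<\kappa<k_c}\frac{\int Kq_\kappa\hat\varphi_\kappa}{\int Kq_\kappa^2}\,q_\kappa e^{i\kappa x}.
\]
We first observe that
\[
\|\nabla\varphi\|^2-\av{K\xi^2}\gtrsim\|\nabla\rho\|^2 .
\]
For the modes $0<|\kappa|<k_c$ this is \eqref{eq:coercive}, and for $|\kappa|\ge k_c$ it follows from the definition of $k_c$. For $\kappa=0$ we apply \eqref{eq:hardy} to $\bar\varphi-\bar\varphi(0)$. That form vanishes only at zero, because $U'(\pm h)>0$, so it is coercive by compactness.

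Next, $\|\xi-f\|_4\lesssim\|\nabla\rho\|$ and $\|\xi\|_3\lesssim\|\nabla\varphi\|$. Since $|\int q_\kappa\hat w_\kappa|\le\Lambda$, we also have
\[
\av{\xi w}\ge\|\nabla\varphi\|^2-C\Lambda\|\nabla\rho\|-C\mu .
\]

The neutral mode is controlled by $D(\xi^\sharp)$. On a set of measure $\gtrsim\sqrt A$ around the maxima of $\psi_0+f$ we have $\psi_0+f\ge\psi_0(0)+\frac14A\chi_c(0)$. Hence $f^\sharp\gtrsim A$ on a strip $S$ around $y=0$ whose measure is comparable to $\sqrt A$. As $\|\xi^\sharp-f^\sharp\|_4\le\|\xi-f\|_4$, H\"older's inequality gives
\[
\|\xi^\sharp\|^2\ge\tfrac12\|f^\sharp\|_{L^2(S)}^2-|S|^{1/2}\|\xi-f\|_4^2\ge C^{-1}A^{5/2}-CA^{1/4}\|\nabla\rho\|^2 .
\]
Inserting these bounds into \eqref{eq:dual}, we obtain
\[
e+\|\nabla\rho\|^2+A^{5/2}\lesssim\Lambda\|\nabla\rho\|+\|\nabla\varphi\|^3+A^{1/4}\|\nabla\rho\|^2+\mu .
\]
For small $r$ and $\eta$ the last three terms can be absorbed, and Young's inequality gives \eqref{eq:cone}.

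\emph{Step 5: The monotone quantity.} Fix $r$ as in Step 4, then $\delta$ as in Step 2, and let $\eta\le\delta$. At any time with $\|u_2\|\le\delta$, estimate \eqref{eq:cone} holds. In particular $e\lesssim\|u_2\|^2$ at such times, which proves $\inf_t\|u_2\|>0$.

At such times, \eqref{eq:ell} with $z=\pm i\sigma_\kappa$, \eqref{eq:w} and \eqref{eq:cone} also give
\[
\Big|\frac d{dt}\ell_\kappa^\pm\mp\kappa\sigma_\kappa\ell_\kappa^\pm\Big|\lesssim\|w\|\,\|\nabla\varphi\|\lesssim\Lambda^{8/5}.
\]
Let $\gamma=\min\kappa\sigma_\kappa>0$ and $Q=\sum|\ell_\kappa^+|^2-|\ell_\kappa^-|^2$. Since $\Lambda\lesssim\delta$, after decreasing $\delta$ and $\eta$ we obtain
\[
\frac{dQ}{dt}\ge2\gamma\Lambda^2-C\Lambda^{13/5}\ge\gamma\Lambda^2\gtrsim e .
\]
But $|Q|\le\Lambda^2\lesssim1$. Hence $\|u_2\|\le\delta$ cannot hold on any time interval longer than $C/e$.

\emph{Step 6: Data close to the shear flow.} Consider the form
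\[
\mathcal Q(f)=\av{f^2/K}-\av{f(-\Delta)^{-1}f}.
\]
For $f_0=\chi_c\cos kx$, the inequality $\av{f(-\Delta)^{-1}f}\ge2\av{ff_0}-\|\nabla f_0\|^2$ gives
\[
\mathcal Q(Kf_0)\le(k^2-k_c^2)\|f_0\|^2<0 .
\]
By density there is $\vartheta\in C_c^\infty(I\setminus\{0\})$ with $\mathcal Q(\vartheta\cos kx)<0$. Let $X_\epsilon$ be the flow of $\nabla^\perp\big(\vartheta\sin(kx)/(kU'')\big)$ at time $\epsilon$, and let $\omega_1=\omega_0\circ X_\epsilon$. Then $\omega_1$ is equimeasurable with $\omega_0$, and
\[
w=\omega_1-\omega_0=\epsilon\vartheta\cos kx+O(\epsilon^2)
\]
in every $C^n$ norm. If $\Gamma'=F^{-1}$, then
\[
0=\av{\Gamma(\omega_1)-\Gamma(\omega_0)}=\av{\psi_0w}+\tfrac12\av{w^2/K}+O(\epsilon^3).
\]
Hence $E(\omega_1)-E(\omega_0)=-\frac12\epsilon^2\mathcal Q(\vartheta\cos kx)+O(\epsilon^3)$, which is positive for small $\epsilon\neq0$. This proves the theorem, and with it Theorem \ref{thm:summary} (ii).
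\end{proof}

In both geometries, then, the linear instability is not a transient on the way to another laminar state. In the infinite channel it spreads through the fluid for an open and dense set of data. In the finite channel it recurs forever for an open set of data.

Several questions remain. The uniform lower bound $\delta$ is obtained along a sequence of times, and we do not exclude quiet periods in between. We do not know whether $\sigma$ is the exact speed of invasion, nor what state is left behind the front. In the finite channel our argument uses the symmetry of the profile and the sign of the excess energy, and it leaves open whether damping fails generically.

\end{document}
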